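\documentclass{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esslim}{ess\,lim}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Germs and Hamilton-Jacobi equations: \\ a direct proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider a Hamilton-Jacobi equation on the real line, with coercive and possibly non-convex Hamiltonians on the two half-lines and a junction condition at the origin. N.~Forcadel, C.~Imbert and R.~Monneau (\textit{arXiv}, 2024) showed that the space derivative of its viscosity solution is the entropy solution of a scalar conservation law, for the germ of the relaxed junction condition. We give a short proof which involves no approximation of either equation. The entropy inequalities come from following level curves backward in time. The germ comes from a blow-up and the intermediate value theorem. The initial derivative is no longer required to have bounded variation.
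\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about two equations on the real line whose nonlinearity jumps at the origin. The first is a Hamilton-Jacobi (HJ) equation with a junction condition $F_0$. The second is a scalar conservation law (SCL) whose traces at the origin must lie in a \emph{germ}, in the sense of B.~Andreianov, K.~H.~Karlsen and N.~H.~Risebro \cite{AKR}.

N.~Forcadel, C.~Imbert and R.~Monneau \cite{FIM} proved that differentiating the solution of the first equation gives the solution of the second, for a germ defined by the \emph{relaxation} of $F_0$. They discretise both equations. Their argument needs discrete entropy inequalities, discrete BV estimates in time and in space, the maximality of the germ, a reduction of test functions to characteristic points, and the theorem that $F_0$ and its relaxation have the same viscosity solutions.

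The proof below uses none of these. We take the viscosity solution $u$ and check that $u_x$ satisfies the definition of an entropy solution. Two observations are enough.

Away from the origin, subtract from $u$ the affine solution of slope $k$. Every value of the difference can be followed backward in time along a level curve, and these curves can be kept in order. Hence the density of variation $|u_x-k|$ is transported and never created. This is Kruzhkov's inequality.

At the origin, for almost every time, a blow-up of $u$ is affine on each side, and its two slopes are the traces of $u_x$. Testing it with functions of the same shape gives one point where $F_0$ is small enough and one where it is large enough. The equation that defines the relaxation has a solution between them.

\subsection{The two equations}

For $\alpha\in\{L,R\}$, let $H_\alpha\colon\R\to\R$ be such that
\begin{equation}\label{e:H}
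H_\alpha \text{ is $\fL$-Lipschitz},\qquad H_\alpha \text{ is constant on no open interval},\qquad \lim_{|p|\to\infty}H_\alpha(p)=+\infty .
\end{equation}
Let $F_0\colon\R^2\to\R$ be such that
\begin{equation}\label{e:F}
\begin{cases}
F_0(p_L,p_R) \text{ is Lipschitz, non-decreasing in $p_L$ and non-increasing in $p_R$},\\
F_0(p_L,p_R)\to+\infty \text{ as } \max(p_L,-p_R)\to+\infty .
\end{cases}
\end{equation}
We write $H(x,\cdot)$ for $H_L$ if $x<0$ and for $H_R$ if $x>0$. Given a Lipschitz function $u_0$ and $v_0=(u_0)_x$, the two problems are
\begin{equation}\label{eq:hj}
\begin{cases}
u_t+H(x,u_x)=0, & t>0,\ x\neq0,\\
u_t+F_0(u_x(t,0-),u_x(t,0+))=0, & t>0,\ x=0,\\
u(0,\cdot)=u_0,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:scl}
\begin{cases}
v_t+H(x,v)_x=0, & t>0,\ x\neq0,\\
(v(t,0-),v(t,0+))\in\cG, & t>0,\\
v(0,\cdot)=v_0 .
\end{cases}
\end{equation}
Throughout the note, the germ is
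\begin{equation}\label{e:germ}
\cG=\{(p_L,p_R)\in\R^2:\ H_L(p_L)=H_R(p_R)=\cR F_0(p_L,p_R)\}.
\end{equation}
The relaxation $\cR F_0$ and both notions of solution are those of \cite{FIM}. They are recalled in Section~\ref{s:prelim}.

\subsection{Main result}

\begin{theo}[The derivative of the viscosity solution]\label{t:link}
Assume \eqref{e:H} and \eqref{e:F}, and let $u_0$ be Lipschitz. Let $u$ be the unique $F_0$-viscosity solution of \eqref{eq:hj}. Then $u$ is Lipschitz, problem \eqref{eq:scl} has exactly one $\cG$-entropy solution $v$, and $v=u_x$ almost everywhere.
\end{theo}

\begin{rem}
This is \cite[Theorem~1.1]{FIM} without the assumption $v_0\in\mathrm{BV}(\R)$. The existence of $v$ is part of the conclusion. In particular, Riemann data show that $\cG$ is complete.
\end{rem}

\begin{rem}
Besides textbook facts, we quote three results, and \cite{FIM} relies on each of them too. Two are the theorems of Kruzhkov and Panov on conservation laws without a junction (Theorem~\ref{t:KP}). The third is the well-posedness of \eqref{eq:hj} (Theorem~\ref{t:wp}), which the statement presupposes. It serves only to provide $u$ and its Lipschitz bound.
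\end{rem}

\subsection{Earlier work}

\paragraph{The correspondence.}
In the absence of a junction, the link between the two equations is classical; see V.~Caselles \cite{Cas} and K.~H.~Karlsen and N.~H.~Risebro \cite{KR}. Proposition~\ref{p:interior} is a local form of it, which we prove in full. For a junction with uniformly convex Hamiltonians, P.~Cardaliaguet, N.~Forcadel, T.~Girard and R.~Monneau \cite{CFGM} gave two proofs, one by numerical schemes and one by regularisation with semi-algebraic functions. The non-convex theorem is due to \cite{FIM}.

\paragraph{Relaxation and germs.}
Relaxed junction conditions originate in \cite{IM} for quasi-convex Hamiltonians and in \cite{Gue} for non-convex ones. The formula with Godunov fluxes comes from \cite{FIM1,FM}. The idea that the germ consists of the slopes of piecewise affine viscosity solutions appears in \cite[Lemma~6.1]{FIM1}, in \cite{CFGM} and in the proof of \cite[Proposition~3.4]{FIM}. Proposition~\ref{p:criterion} proves the implication we need from the definitions alone. Lemma~\ref{l:dissip}(i) is the argument of \cite[Proposition~3.1]{FM}, and Lemma~\ref{l:unique} is that of \cite{AKR}.

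\paragraph{Blow-ups and level curves.}
Rescaling at almost every boundary point is the method by which A.~Vasseur \cite{Vas} and E.~Yu.~Panov \cite{Pan} obtain strong traces. Blow-ups are also used to prove comparison principles at junctions and boundaries \cite{LS,FIM2}. Our use of backward level curves is a first order analogue of the lap number principle \cite{Mat}. It is also close in spirit to the Lagrangian representation of entropy solutions \cite{BM}.

\subsection{Organisation of the note}

Section~\ref{s:prelim} contains the definitions, the quoted results and the uniqueness of $v$. Section~\ref{s:interior} deals with $x\neq0$. In Section~\ref{s:origin}, we identify the traces and finish the proof of Theorem~\ref{t:link}.

\paragraph{Notation.}
Points of $\R^2$ are written $P=(p_L,p_R)$, $Q=(q_L,q_R)$, and so on. We order them by
\[
P\preceq P' \quad\Longleftrightarrow\quad p_L\le p_L' \ \text{ and }\ p_R\ge p_R' ,
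\]
so that $F_0$ is non-decreasing. The entropy fluxes are $\Phi_\alpha(a,b)=\sgn(a-b)(H_\alpha(a)-H_\alpha(b))$, and $\Phi(x,\cdot,\cdot)$ stands for $\Phi_L$ if $x<0$ and for $\Phi_R$ if $x>0$. Finally, $a_+=\max(a,0)$.

\section{The germ and the two notions of solution}\label{s:prelim}

\subsection{Relaxation}

The Godunov flux $g_\alpha(a,b)$ equals $\min_{[a,b]}H_\alpha$ if $a\le b$ and $\max_{[b,a]}H_\alpha$ if $b\le a$. It is non-decreasing in $a$ and non-increasing in $b$. Set
\[
\underline H(P)=\max\Big\{\inf_{z\ge p_L}H_L(z),\ \inf_{z\le p_R}H_R(z)\Big\},\qquad \widetilde F=\max\{F_0,\underline H\}.
\]
Both functions are continuous and non-decreasing for $\preceq$.

\begin{defi}[Relaxed junction condition]\label{d:relax}
We set $\cR F_0(P)=\lambda$ if there is $Q\in\R^2$ such that
\begin{equation}\label{e:relax}
g_L(p_L,q_L)=\widetilde F(Q)=g_R(q_R,p_R)=\lambda .
\end{equation}
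\end{defi}

Such a $Q$ exists for every $P$ \cite[Proposition~3.1]{FM}, but we will not need this. The case $P=P'$ of the next lemma shows that $\lambda$ does not depend on $Q$.

\begin{lem}[Monotonicity and dissipation]\label{l:dissip}
\leavevmode
\begin{enumerate}[(i)]
\item If $(P,Q,\lambda)$ and $(P',Q',\lambda')$ satisfy \eqref{e:relax} and $P\preceq P'$, then $\lambda\le\lambda'$.
\item If $P,P'\in\cG$, then $D(P,P'):=\Phi_L(p_L,p_L')-\Phi_R(p_R,p_R')\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\lambda>\lambda'$, the monotonicity of $g_L$ and $g_R$ forces $q_L<q_L'$ and $q_R>q_R'$. Then $\lambda=\widetilde F(Q)\le\widetilde F(Q')=\lambda'$, a contradiction.

(ii) By symmetry, we may assume that $\lambda=\cR F_0(P)$ is at least $\lambda'=\cR F_0(P')$. We have
\[
D(P,P')=(\lambda-\lambda')\big(\sgn(p_L-p_L')-\sgn(p_R-p_R')\big).
\]
If $\lambda>\lambda'$, neither sign vanishes. A negative value would then mean $P\preceq P'$, which (i) excludes.
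\end{proof}

\subsection{Entropy solutions}

A bounded function $v$ on $(0,\infty)\times\R$ \emph{satisfies the entropy inequalities} if
\begin{equation}\label{e:entropy}
\iint \big(|v-k|\,\phi_t+\Phi(x,v,k)\,\phi_x\big)\dd t\dd x\ge0
\end{equation}
for all $k\in\R$ and all non-negative $\phi\in C^1_c((0,\infty)\times(\R\setminus\{0\}))$. These are the usual conditions in each of the two open quarter-planes.

\begin{theo}[Kruzhkov \cite{Kru}, Panov \cite{Pan}]\label{t:KP}
Assume \eqref{e:H}, and let $v,v'$ be bounded and satisfy the entropy inequalities.
\begin{enumerate}[(i)]
\item Inequality \eqref{e:entropy} remains true when $k$ is replaced with $v'(t,x)$.
\item The function $v$ has strong traces: there are $v(\cdot,0\pm)\in L^\infty(0,\infty)$ such that, for all $T>0$,
\[
\esslim_{x\to0\pm}\int_0^T|v(t,x)-v(t,0\pm)|\dd t=0 .
\]
\end{enumerate}
\end{theo}

\begin{defi}[$\cG$-entropy solutions]\label{d:entropy}
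A bounded function $v$ is a \emph{$\cG$-entropy solution} of \eqref{eq:scl} if it satisfies the entropy inequalities, if $v(t,\cdot)\to v_0$ in $L^1_{\mathrm{loc}}(\R)$ as $t\to0+$, and if $(v(t,0-),v(t,0+))\in\cG$ for almost every $t>0$.
\end{defi}

\begin{lem}[Uniqueness]\label{l:unique}
Problem \eqref{eq:scl} has at most one $\cG$-entropy solution.
\end{lem}

\begin{proof}
Let $v,v'$ be two solutions, with pairs of traces $P(t),P'(t)$, and let $0\le\phi\in C^1_c((0,\infty)\times\R)$. Apply Theorem~\ref{t:KP}(i) with the Lipschitz test function $\phi\min\{1,(|x|/\eps-1)_+\}$ and let $\eps\to0$. By Lemma~\ref{l:dissip}(ii),
\[
\iint\big(|v-v'|\,\phi_t+\Phi(x,v,v')\,\phi_x\big)\dd t\dd x\ \ge\ \int D(P(t),P'(t))\,\phi(t,0)\dd t\ \ge\ 0 .
\]
Since $|\Phi(x,v,v')|\le\fL|v-v'|$, letting $\phi$ approach the indicator function of a trapezoid gives
\[
\int_{|x|<r}|v-v'|(t,x)\dd x\le\int_{|x|<r+\fL(t-s)}|v-v'|(s,x)\dd x
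\]
for $r>0$ and almost all $0<s<t$. The right-hand side tends to $0$ with $s$.
\end{proof}

\subsection{Viscosity solutions}

A \emph{test function} is a continuous function $\varphi(t,x)$ whose restrictions to $\{x\le0\}$ and $\{x\ge0\}$ are $C^1$. Its one-sided derivatives at $x=0$ are denoted by $\varphi_x^L$ and $\varphi_x^R$.

\begin{defi}[$F_0$-viscosity solutions]\label{d:visc}
An upper semi-continuous function $u$ is a \emph{sub-solution} if, for every test function $\varphi$ and at every local maximum $(t,x)$ of $u-\varphi$ with $t>0$,
\begin{align*}
\varphi_t+H(x,\varphi_x)&\le0 &&\text{if } x\ne0,\\
\varphi_t+\min\{H_L(\varphi_x^L),H_R(\varphi_x^R),F_0(\varphi_x^L,\varphi_x^R)\}&\le0 &&\text{if } x=0 .
\end{align*}
\emph{Super-solutions} are lower semi-continuous and satisfy the reverse inequalities at local minima, with $\max$ in place of $\min$. A locally bounded function $u$ is an \emph{$F_0$-viscosity solution} if its upper envelope $u^*$ is a sub-solution and its lower envelope $u_*$ is a super-solution.
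\end{defi}

The solution in Theorem~\ref{t:link} is the one provided by the next result. Part (i) is the comparison principle of \cite[Section~6]{FM}, in the form used in \cite[Section~4]{FIM}. Part (ii) is Perron's method (see \cite{IM,FM}) between the barriers $u_0\pm Ct$.

\begin{theo}[Well-posedness]\label{t:wp}
Assume \eqref{e:H} and \eqref{e:F}, and let $u_0$ be Lipschitz.
\begin{enumerate}[(i)]
\item If a sub-solution $\underline u$ and a super-solution $\overline u$ satisfy $\underline u\le u_0+Ct$ and $\overline u\ge u_0-Ct$ for some constant $C$, then $\underline u\le\overline u$.
\item There is an $F_0$-viscosity solution $u$ such that $|u-u_0|\le Ct$ for some constant $C$.
\end{enumerate}
\end{theo}

\begin{lem}[Lipschitz bound]\label{l:lip}
The solution $u$ is Lipschitz on $[0,\infty)\times\R$. At each point of differentiability with $t>0$ and $x\ne0$, it satisfies $u_t+H(x,u_x)=0$.
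\end{lem}

\begin{proof}
Comparing $u^*$ with $u_*$ shows that $u$ is continuous. Comparing $u$ with $u(t+h,x)\pm Ch$ gives $|u(t+h,x)-u(t,x)|\le Ch$. At a local maximum of $u-\varphi$ with $x\neq0$, we thus have $|\varphi_t|\le C$ and $H(x,\varphi_x)\le C$, and coercivity bounds $\varphi_x$. A continuous function with bounded superdifferentials on a convex open set is Lipschitz. So $u$ is Lipschitz on each quarter-plane, hence everywhere by continuity. The last assertion holds for any viscosity solution.
\end{proof}

From now on, $v(t,\cdot)$ denotes the derivative of the Lipschitz function $u(t,\cdot)$, for every $t\ge0$. We have to show that $v$ satisfies the three conditions of Definition~\ref{d:entropy}.

\section{Away from the origin: level curves}\label{s:interior}

We work on the side $x>0$; the other side follows by reflection. Fix $k\in\R$ and set
\[
w(t,x)=u(t,x)-kx+H_R(k)\,t ,\qquad\text{so that } w_x=v-k .
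\]

\begin{lem}[Backward transport]\label{l:transport}
Let $0<h\le t$. There is a non-decreasing map $X=X_{t,h}\colon(\fL h,\infty)\to(0,\infty)$ such that
\begin{equation}\label{e:X}
|X(x)-x|\le\fL h\qquad\text{and}\qquad w(t,x)=w(t-h,X(x)).
\end{equation}
Moreover, for every interval $J\subset(0,\infty)$,
\begin{equation}\label{e:var}
\int_{X^{-1}(J)}|v(t,x)-k|\dd x\le\int_J|v(t-h,y)-k|\dd y .
\end{equation}
\end{lem}

\begin{proof}
Let $s=t-h$ and $x>\fL h$.

\medskip\noindent{\sc Step 1: $w(t,x)=w(s,y)$ for some $y$ with $|y-x|\le\fL h$.}
This is finite speed of propagation. At a local maximum of $w-\varphi$ in the open quarter-plane, we have $\varphi_t\le H_R(k)-H_R(k+\varphi_x)\le\fL|\varphi_x|$. For $\eps,\eta>0$, consider on $[s,t)\times[0,2x]$ the $C^1$ function
\[
\varphi(\tau,y)=\frac{d(\tau,y)^2}{\eps}+\frac{\eta}{t-\tau},\qquad d(\tau,y)=\big(|y-x|-\fL(t-\tau)\big)_+ .
\]
It satisfies $\varphi_\tau>\fL|\varphi_y|$. Hence $w-\varphi$ attains its maximum on the union $\Gamma$ of the bottom and the lateral sides of the rectangle. Evaluating at $(\tau,x)$, then letting $\eta\to0$ and $\tau\to t$, we get $w(t,x)\le\max_{\overline\Gamma}(w-d^2/\eps)$. Letting $\eps\to0$ gives
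\[
w(t,x)\le\max_{|y-x|\le\fL h}w(s,y).
\]
The super-solution inequality gives the same bound for $-w$. The intermediate value theorem then provides $y$.

\medskip\noindent{\sc Step 2: construction of $X$.}
Call \emph{level curve} any $\fL$-Lipschitz map $\gamma\colon[s,t]\to(0,\infty)$ such that $w(\tau,\gamma(\tau))$ is constant. There is one with $\gamma(t)=x$. Indeed, apply Step~1 backward $n$ times with time step $h/n$, join the points by segments, and let $n\to\infty$ with the Arzel\`a-Ascoli theorem. Set
\[
X(x)=\inf\{\gamma(s):\ \gamma\text{ is a level curve and }\gamma(t)=x\}.
\]
Then \eqref{e:X} holds, because $w$ is continuous.

Let $\gamma,\gamma'$ be level curves that end at $x<x'$. Either they never meet, or they carry the same value of $w$. In both cases $\min(\gamma,\gamma')$ is a level curve that ends at $x$. Therefore $X(x)\le\gamma'(s)$, and so $X(x)\le X(x')$.

\medskip\noindent{\sc Step 3: comparison of variations.}
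The two sides of \eqref{e:var} are the variations of $w(t,\cdot)$ on the interval $X^{-1}(J)$ and of $w(s,\cdot)$ on $J$. The map $X$ sends any ordered finite family of points of the first interval to an ordered family in the second, with the same values of $w$. This proves \eqref{e:var}.
\end{proof}

\begin{pro}[Entropy inequalities and initial condition]\label{p:interior}
The function $v$ satisfies \eqref{e:entropy}, and $v(t,\cdot)\to v_0$ in $L^1_{\mathrm{loc}}(\R)$ as $t\to0+$.
\end{pro}

\begin{proof}
{\sc Step 1: entropy inequalities.}
Let $0\le\phi\in C^1_c((0,\infty)^2)$ and $I(t)=\int\phi(t,x)|v(t,x)-k|\dd x$, with $I(t)=0$ for $t\le0$. Take $h$ so small that $\phi$ vanishes for $t\le h$ and for $x\le\fL h$. For $t>h$, sum \eqref{e:var} over the components $J$ of $\{\phi(t-h,\cdot)>c\}$ and integrate over $c>0$. This gives
\[
\int_{\fL h}^\infty\phi(t-h,X(x))\,|v(t,x)-k|\dd x\le I(t-h),
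\]
that is,
\begin{equation}\label{e:quot}
\frac{I(t)-I(t-h)}{h}\le\int_{\fL h}^\infty\frac{\phi(t,x)-\phi(t-h,X(x))}{h}\,|v(t,x)-k|\dd x .
\end{equation}
The integrand is bounded and supported in a compact set, uniformly in $h$.

At a point $(t,x)$ where $w$ is differentiable, \eqref{e:X} gives $h\,w_t+(x-X(x))\,w_x=o(h)$. There we also have $w_t=H_R(k)-H_R(v)$. Multiplying by $\sgn(w_x)/h$, we obtain
\[
\frac{x-X(x)}{h}\,|v-k|\ \longrightarrow\ -\sgn(w_x)\,w_t=\Phi_R(v,k)\qquad\text{as }h\to0 .
\]
So, for almost every $t$, the right-hand side of \eqref{e:quot} tends to $\int(|v-k|\phi_t+\Phi_R(v,k)\phi_x)\dd x$. The left-hand side has zero integral in $t$, is uniformly bounded from above, and vanishes outside a fixed bounded interval. Fatou's lemma yields \eqref{e:entropy}.

\medskip\noindent{\sc Step 2: initial condition.}
Let $0<a<b$. Inequality \eqref{e:var} with $h=t$ and $J=[a-\fL t,b+\fL t]$ gives
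\[
\limsup_{t\to0+}\int_a^b|v(t,x)-k|\dd x\le\int_a^b|v_0(x)-k|\dd x .
\]
As $a$, $b$ and $k$ are arbitrary, we may replace $k$ with any step function $\sigma$. Hence
\[
\limsup_{t\to0+}\|v(t,\cdot)-v_0\|_{L^1(a,b)}\le2\|v_0-\sigma\|_{L^1(a,b)},
\]
and the right-hand side is arbitrarily small. Since $v$ is bounded, the convergence holds in $L^1_{\mathrm{loc}}(\R)$.
\end{proof}

\section{At the origin: proof of Theorem~\ref{t:link}}\label{s:origin}

\subsection{A criterion for belonging to the germ}

\begin{pro}[From viscosity inequalities to the germ]\label{p:criterion}
Let $P\in\R^2$ satisfy $H_L(p_L)=H_R(p_R)=\lambda$. Assume that
\begin{align}
\min\{H_L(z_L),H_R(z_R),F_0(Z)\}&\le\lambda\qquad\text{for all }Z\preceq P,\label{e:sub}\\
\max\{H_L(z_L),H_R(z_R),F_0(Z)\}&\ge\lambda\qquad\text{for all }Z\succeq P.\label{e:super}
\end{align}
Then $P\in\cG$.
\end{pro}

\begin{proof}
By coercivity, we can define $A\preceq P$ by
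\[
a_L=\sup\{z<p_L:\ H_L(z)>\lambda\},\qquad a_R=\inf\{z>p_R:\ H_R(z)>\lambda\}.
\]
The point $A$ is a limit of points $Z\preceq P$ at which both Hamiltonians exceed $\lambda$. So \eqref{e:sub} gives $F_0(A)\le\lambda$. Also $\underline H(A)\le\underline H(P)\le\lambda$, and thus $\widetilde F(A)\le\lambda$.

If $\underline H(P)=\lambda$, let $B=P$. Otherwise $\underline H(P)<\lambda$, and we can define $B\succeq P$ by
\[
b_L=\inf\{z>p_L:\ H_L(z)<\lambda\},\qquad b_R=\sup\{z<p_R:\ H_R(z)<\lambda\}.
\]
Then \eqref{e:super} gives $F_0(B)\ge\lambda$ in the same way. In both cases, $\widetilde F(B)\ge\lambda$.

Consequently, $\widetilde F(Q)=\lambda$ for some $Q$ on the segment $[A,B]$. Since $H_L\le\lambda$ on $[a_L,p_L]$ and $H_L\ge\lambda$ on $[p_L,b_L]$, we have $g_L(p_L,q_L)=\lambda$. Since $H_R\ge\lambda$ on $[b_R,p_R]$ and $H_R\le\lambda$ on $[p_R,a_R]$, we have $g_R(q_R,p_R)=\lambda$. This is \eqref{e:relax}, so $\cR F_0(P)=\lambda$.
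\end{proof}

\subsection{The blow-up}

For $Z\in\R^2$, let $\ell_Z(y)=z_Ly$ if $y\le0$ and $\ell_Z(y)=z_Ry$ if $y\ge0$. Note that $Z\preceq P$ if and only if $\ell_Z\ge\ell_P$.

\begin{proof}[Proof of Theorem~\ref{t:link}]
By Proposition~\ref{p:interior} and Theorem~\ref{t:KP}(ii), $v=u_x$ has strong traces $P(t)=(v(t,0-),v(t,0+))$. In view of Proposition~\ref{p:interior} and Lemma~\ref{l:unique}, it only remains to show that $P(t)\in\cG$ for almost every $t$ in a given interval $(a,b)$, with $0<a<b<\infty$.

\medskip\noindent{\sc Step 1: almost every blow-up is affine on each side.}
Let $K=[-1,1]^2$. Write $p(t,y)=v(t,0-)$ if $y<0$ and $p(t,y)=v(t,0+)$ if $y>0$. For $0<\eps<a$, set
\[
e_\eps(t)=\iint_K|v(t+\eps s,\eps y)-p(t,y)|\dd s\dd y .
\]
By Fubini's theorem,
\[
\int_a^be_\eps(t)\dd t\le\iint_K\Big(\|v(\cdot,\eps y)-p(\cdot,y)\|_{L^1(0,a+b)}+\|p(\cdot+\eps s,y)-p(\cdot,y)\|_{L^1(a,b)}\Big)\dd s\dd y .
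\]
This tends to $0$, because the traces are strong and translations are continuous in $L^1$. Along some sequence $\eps\to0$, we therefore have $e_\eps(t)\to0$ for almost every $t\in(a,b)$. Fix such a time $t$, write $P=P(t)$, and define on $K$
\[
u_\eps(s,y)=\frac{u(t+\eps s,\eps y)-u(t,0)}{\eps}.
\]
These functions are uniformly Lipschitz and vanish at the origin, so a subsequence converges uniformly to some $U$. In $L^1(K)$, we have
\[
\partial_yu_\eps\to p(t,y)\qquad\text{and}\qquad\partial_su_\eps=-H(y,\partial_yu_\eps)\to-H(y,p(t,y)).
\]
Hence $U=p_Ly-H_L(p_L)s$ for $y\le0$ and $U=p_Ry-H_R(p_R)s$ for $y\ge0$. The two expressions agree at $y=0$, and so
\[
H_L(p_L)=H_R(p_R)=:\lambda,\qquad U(s,y)=\ell_P(y)-\lambda s .
\]

\medskip\noindent{\sc Step 2: the slopes lie in the germ.}
Let $Z\preceq P$ and $\varphi(s,y)=\ell_Z(y)-\lambda s+s^2+y^2$. On $K$, the function $U-\varphi$ has a strict maximum at the origin. Thus $u_\eps-\varphi$ has a maximum at a point $(s_\eps,y_\eps)\to(0,0)$. The inequalities of Definition~\ref{d:visc} are invariant under our rescaling. Whether $y_\eps$ is negative, zero or positive, they imply
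\[
-\lambda+2s_\eps+\min\{H_L(z_L+2y_\eps),\,H_R(z_R+2y_\eps),\,F_0(Z)\}\le0 .
\]
In the limit we get \eqref{e:sub}. For $Z\succeq P$, the test function $\ell_Z(y)-\lambda s-s^2-y^2$ gives \eqref{e:super} in the same way. By Proposition~\ref{p:criterion}, $P\in\cG$.
\end{proof}

\end{document}
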